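\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title[Crosscap numbers via forests and splices]{Crosscap numbers of alternating and highly twisted links via forests and splices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kindred and Ito--Takimura proved that the crosscap number of a prime alternating knot equals its splice-unknotting number. We extend this equality to non-split alternating links, prime or composite, with any number of components, and to highly twisted links that need not be alternating. (For links that bound planar surfaces, the two numbers differ by one.) We also evaluate both numbers: up to an explicit correction of $0$ or $1$, they equal the largest number of crossings that form a forest in both Tait graphs. As an application, we compute them in almost linear time. For general hyperbolic knots, we show that the equality fails by arbitrarily large amounts.
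\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $L\subset S^3$ be a link with $\ell$ components. A {\it spanning surface} for $L$ is a compact connected surface in $S^3$ with boundary $L$. Write $\beta_1(L)$ for the least first Betti number of a spanning surface. The {\it crosscap number} $cc(L)$ is the least first Betti number of a 1-sided spanning surface.\footnote{Some authors subtract $\ell-1$ from this number.} Say that $L$ has {\it genus zero} if it has a planar spanning surface, that is, if $\beta_1(L)=\ell-1$. The only knot of genus zero is the unknot.

Adams--Kindred \cite{ak13} showed that the state surfaces from a connected alternating diagram realize both $\beta_1(L)$ and $cc(L)$. Ito--Takimura \cite{it18} introduced the splice-unknotting number $u^-(D)$ of a diagram, whose minimum over all diagrams is an invariant $u^-(L)$. (See \S\ref{S:Back} for definitions.) Kindred \cite{kin20} and, independently, Ito--Takimura \cite{it20b} proved that
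\[u^-(D)=u^-(K)=cc(K)\]
when $D$ is an alternating diagram of a prime knot $K$. Recently, Ito--Kawajiri \cite{ik26} obtained a version for two-component alternating links. It expresses $\beta_1(L)$ through splices, with a correction term that depends on the prime factors of an auxiliary knot.

Our main theorem allows composite links, any number of components, and a large class of non-alternating diagrams. It also evaluates the invariants. To state it, regard the crossings of a connected diagram $D$ as the edges of both Tait graphs.
\begin{itemize}
\item Let $\mu(D)$ be the largest size of a set of crossings that is a forest in both Tait graphs.
\item A {\it Hopf pair} is a pair of crossings that are parallel edges in both Tait graphs; such a pair forms a Hopf link summand of $D$. Put $\varepsilon(D)=1$ if $D$ can be oriented so that any two crossings joining the same two Seifert circles form a Hopf pair. Otherwise put $\varepsilon(D)=0$.
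\item Call $D$ {\it highly twisted} if its crossings are partitioned into twist regions, each with at least ten crossings and of either handedness, so that
\begin{enumerate}
\item[(T1)] the two faces along the sides of each twist region are distinct, and
\item[(T2)] no two twist regions have the same pair of side faces.
\end{enumerate}
Conditions (T1) and (T2) hold when $D$ is prime and twist-reduced.
\end{itemize}

\begin{theorem}\label{T:main}
Let $D$ be a reduced connected diagram of a link $L$, with at least one crossing. Suppose that $D$ is alternating or highly twisted. Then:
\begin{enumerate}
\item $\beta_1(L)=\mu(D)$ and $cc(L)=\mu(D)+\varepsilon(D)$.
\item $u^-(L)=cc(L)$, unless $L$ has genus zero, in which case $u^-(L)=cc(L)-1$.
\item If $D$ is prime, then $u^-(D)=u^-(L)$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{C:knots}
If $D$ is a reduced alternating diagram of a nontrivial knot $K$, prime or not, then
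\[u^-(K)=cc(K)=\begin{cases}2g(K)+1&\text{if no two crossings join the same two Seifert circles,}\\ \mu(D)&\text{otherwise.}\end{cases}\]
\end{cor}

Part (3) is false for composite diagrams, so part (2) requires leaving the class of alternating diagrams even when $L$ is alternating. One would like part (2) to hold with no hypothesis on $L$. The next theorem says exactly when it holds, and shows that it can fail badly.

\begin{theorem}\label{T:all}
For every link $L$, the invariant $u^-(L)$ is the least first Betti number of a 1-sided or planar state surface from a connected diagram of $L$. The difference $u^-(K)-cc(K)$ is unbounded among hyperbolic knots $K$.
\end{theorem}

Three ideas go into the proofs. First, the Betti number of a state surface is a sum of ranks in the two Tait graphs, so Edmonds' matroid intersection theorem computes its minimum (\S\ref{S:Forests}). The correction $\varepsilon$ comes from a criterion of Cohen--Kindred--Lowrance--Shanahan--Van Cott \cite{cklsv}. Second, a non-Seifert splice reverses a segment of a Gauss code. Hence the Hannenhalli--Pevzner theory of sorting by reversals \cite{hp99} applies, and it replaces the tangle arguments of \cite{kin20}. Links need an additional exchange argument, and composite diagrams need Reidemeister II moves (\S\ref{S:Splices}). Third, an Euler characteristic count shows that a minimal surface for a highly twisted link runs through every twist region as a single band (\S\ref{S:Twisted}). This takes the place of the Adams--Kindred theorem. The proofs of Theorems \ref{T:main} and \ref{T:all} are completed in \S\ref{S:Main}.

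Among the earlier results that are closest to ours, Ito--Takimura expressed $\beta_1(K)$ for any alternating knot as a minimum over sequences of band surgeries \cite{it20a}, and they extended their theorem on $u^-$ to certain non-alternating knots \cite{it20b}. Exact crosscap numbers were known for 2-bridge knots \cite{ht06} and for pretzel knots \cite{im10}. Kalfagianni--Lee \cite{kl16} gave two-sided linear bounds for alternating links in terms of the twist number.

Section \ref{S:Compute} shows that, for an $n$-crossing diagram as in Theorem \ref{T:main}, these invariants can be computed in time $n^{1+o(1)}$. For comparison, the recent tabulation of Bahena--Kindred--Parsley \cite{bkp25} uses the branching algorithm of \cite{ak13}. Yamada--Ito \cite{yi23} state a bound of $O(n^3)$ for alternating knots, obtained by estimating the cost of performing all inverse splices on a diagram.

\section{Background}\label{S:Back}

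All diagrams lie in $S^2$ and are connected. Throughout, $D$ is a diagram of an $\ell$-component link $L$, and $E$ is its set of $n$ crossings.

\subsection{Tait graphs}

Color the faces of $D$ black and white in checkerboard fashion. The {\it Tait graph} $G$ has the black faces as vertices and $E$ as its edge set. Its planar dual $G^*$ is defined in the same way from the white faces. For $A\subset E$, let $r(A)$ and $r^*(A)$ be the sizes of the largest forests contained in $A$, in $G$ and in $G^*$ respectively. Planar duality gives
\begin{equation}\label{E:dual}
r^*(E\setminus A)=|E\setminus A|-r(E)+r(A).
\end{equation}

A crossing is {\it nugatory} if it is a loop or a bridge of $G$, and $D$ is {\it reduced} if no crossing is nugatory. Two crossings are in the same {\it block} if they are equal or lie on a common cycle of $G$; using $G^*$ gives the same blocks. The diagram $D$ is {\it prime} if no circle meets it transversally in two non-crossing points and has crossings on both sides. In general, $D$ is an iterated connect sum of prime diagrams, one for each block. These are its {\it prime summands}.

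\subsection{States and state surfaces}

A {\it state} $x$ of $D$ is a choice of one of the two smoothings at each crossing. Let $|x|$ be the number of resulting {\it state circles}. The {\it state graph} $G_x$ has a vertex for each state circle and an edge for each crossing. The {\it state surface} $F_x$ is the spanning surface made from a disk for each state circle and a half-twisted band for each crossing. The following facts are standard; see \cite{ak13,cklsv}.

\begin{obs}\label{O:basic}
Let $x$ be a state of $D$.
\begin{enumerate}
\item The graph $G_x$ is planar and is a spine of $F_x$. Thus $\beta_1(F_x)=n+1-|x|$.
\item $F_x$ is 2-sided if and only if $G_x$ is bipartite, if and only if $x$ is the Seifert state for some orientation of $D$.
\item If $F_x$ is 2-sided, then switching any one smoothing merges two circles and creates a loop in the state graph. This gives a 1-sided state surface with Betti number $\beta_1(F_x)+1$.
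\item A state of a connect sum is a pair of states of the summands, and its state graph is a one-point union of theirs.
\end{enumerate}
\end{obs}

Call $x$ {\it minimal} if it minimizes $\beta_1(F_x)$ among the states of $D$. Call $x$ 1-sided or 2-sided according as $F_x$ is.

\begin{theorem}[Adams--Kindred \cite{ak13}]\label{T:AK}
If $D$ is alternating and $n\geq1$, then $D$ has a state $x$ with $\beta_1(F_x)=\beta_1(L)$ and a 1-sided state $x'$ with $\beta_1(F_{x'})=cc(L)$.
\end{theorem}

\subsection{The splice-unknotting number}

A {\it splice} smooths a single crossing. At a crossing between two different components, both splices lower the number of components. At a self-crossing, one splice raises this number and is said to be of {\it Seifert type}; the other preserves it. A splice has {\it type $RI^-$} if it has the effect of a Reidemeister I move.

A {\it splice-unknotting sequence} for $D$ is a sequence of $n$ splices, none of Seifert type. The two arcs created by such a splice lie on one component. Therefore all diagrams in the sequence are connected, and the last is a circle. The {\it cost} of the sequence is the number of splices not of type $RI^-$. Let $u^-(D)$ be the least cost, and let $u^-(L)$ be the minimum of $u^-(D)$ over all connected diagrams of $L$.\footnote{For knots, these are the definitions in \cite{kin20}. For two-component links, they give the numbers denoted $u_2^-$ in \cite{ik26}.} We will compare $u^-(D)$ with
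\[\lambda(D)=\min\{\beta_1(F_x):\ x\text{ is a state of }D\text{ and }F_x\text{ is 1-sided or planar}\}.\]
The next argument is due to Ito--Takimura \cite{it18} in the case of knots.

\begin{prop}\label{P:lower}
Every diagram satisfies $u^-(D)\geq\lambda(D)$.
\end{prop}

\begin{proof}
Given a sequence $D=D_n\to\cdots\to D_0$, we build states $x_i$ of $D_i$, starting from the circle $D_0$. Extend $x_{i-1}$ over the new crossing by using the given splice if it is not of type $RI^-$, and the other smoothing if it is. In the first case, the state surface gains a band. In the second, its homeomorphism type does not change. So $\beta_1(F_{x_n})$ is the cost.

Exactly $\ell-1$ of the splices change the number of components. If the cost is $\ell-1$, then $F_{x_n}$ is planar. Otherwise, some band is attached without changing the number of boundary components, and so $F_{x_n}$ is 1-sided.
\end{proof}

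\section{States and common forests}\label{S:Forests}

The results of this section depend only on the projection underlying $D$. We use the matroid intersection and union theorems of Edmonds and Nash-Williams \cite[\S11.3]{oxley}. For the matroids of $G$ and $G^*$, they say that
\begin{align}
\mu(D)&=\min_{A\subset E}\big(r(A)+r^*(E\setminus A)\big),\label{E:int}\\
\max|\Phi_1\cup\Phi_2|&=\min_{A\subset E}\big(2r(A)+|E\setminus A|\big),\label{E:union}
\end{align}
where $\Phi_1,\Phi_2$ range over the forests of $G$. By \eqref{E:dual}, the two minima are attained at the same sets $A$.\footnote{It follows that $\mu(D)$ is also the largest value of $|T\setminus T'|$ for spanning trees $T,T'$ of $G$. This graph invariant was studied by Kishi--Kajitani \cite{kk69} in electrical network theory.}

For $A\subset E$, let $x_A$ be the state that joins the two black corners at each crossing in $A$ and separates them at every other crossing. Each state is $x_A$ for exactly one $A$.

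\begin{prop}\label{P:mu}
We have $\beta_1(F_{x_A})=r(A)+r^*(E\setminus A)$. Hence every minimal state $x$ satisfies $\beta_1(F_x)=\mu(D)$.
\end{prop}

\begin{proof}
Let $V$ be the vertex set of $G$. The circles of $x_A$ form the boundary of a regular neighborhood of the plane graph $(V,A)$. This graph has $|V|-r(A)$ components and first Betti number $|A|-r(A)$, so $|x_A|=|V|+|A|-2r(A)$. Since $r(E)=|V|-1$,
\[\beta_1(F_{x_A})=n+1-|x_A|=|E\setminus A|+2r(A)-r(E).\]
Now apply \eqref{E:dual} and \eqref{E:int}.
\end{proof}

The next proposition is essentially \cite[Theorem 1.1]{cklsv}. We include a proof in order to cover Hopf summands.

\begin{prop}\label{P:eps}
Suppose that $D$ is reduced with $n\geq1$, and let $x$ be a minimal state. The following are equivalent:
\begin{enumerate}
\item $\varepsilon(D)=1$.
\item Every minimal state is 2-sided.
\item The state $x$ is 2-sided, and any two parallel edges of $G_x$ form a Hopf pair.
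\end{enumerate}
Consequently, the least Betti number of a 1-sided state surface from $D$ is $\mu(D)+\varepsilon(D)$.
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). A Hopf pair is both a cycle and a cut of $G$, so it is a block. By Observation \ref{O:basic}(4), we may assume that $D$ is prime. Both minimal states of the Hopf diagram are 2-sided. In all other cases, $D$ has a state $y$ with $G_y$ simple and bipartite. We show that every state $z\neq y$ has fewer circles than $y$.

The crossings where $z$ differs from $y$ form a subgraph of $G_y$. Let $H$ be a component of this subgraph, with $v$ vertices and $e\geq1$ edges. In $z$, these $v$ circles of $y$ are replaced by some number $f$ of circles, which trace closed walks in $H$ of total length $2e$. If $e=1$, then $f=1<v$. Otherwise, each walk has length at least four, because $H$ is simple and bipartite. Since $H$ is also planar, $f\leq e/2\leq v-2$. Thus $|z|<|y|$.

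(2)$\Rightarrow$(3). Let $c,c'$ be parallel edges of $G_x$. Switching $x$ at $c$ merges two circles, and then switching at $c'$ splits the merged circle. The resulting state $x'$ is minimal, hence 2-sided.

Suppose that $x_A$ is the Seifert state for some orientation. Along the boundary of a black face, the direction of the edges reverses exactly at the corners in $A$. So $A$ has even degree at each vertex of $G$. Likewise, $E\setminus A$ has even degree at each vertex of $G^*$. Applying this to $x$ and $x'$, we find that $\{c,c'\}$ has even degrees in both Tait graphs. Neither graph has a loop, so $\{c,c'\}$ is a Hopf pair.

The implication (3)$\Rightarrow$(1) holds by definition. The last assertion follows from Proposition \ref{P:mu} and Observation \ref{O:basic}(3).
\end{proof}

\section{Splices and interlacement}\label{S:Splices}

In this section too, $D$ need not be alternating.

\subsection{The interlacement matrix}

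Fix a state $x$ of $D$. Cap off the boundary components of $F_x$ with disks to get a closed surface $\widehat F$. Extend the cocores of the crossing bands radially to the centers of the caps. This gives a connected graph $Q\subset\widehat F$, with a vertex for each component of $L$ and an edge for each crossing. Its complementary regions are disks, so its cycles span $H_1(\widehat F;\mathbb Z/2)$.

Let $S$ be a spanning tree of $Q$. For $c\notin S$, let $z_c$ be the unique cycle in $S\cup\{c\}$. Define
\[M_S=(z_a\cdot z_c)_{a,c\notin S},\]
using the mod 2 intersection form of $\widehat F$. Then
\begin{equation}\label{E:rank}
\operatorname{rank}M_S\leq\dim H_1(\widehat F;\mathbb Z/2)=\beta_1(F_x)-(\ell-1).
\end{equation}

Splice the crossings in $S$ as $x$ prescribes. Each of these $\ell-1$ splices merges two components, so the result is a knot diagram $D_S$. Its graph is $Q/S$, which has one vertex, and we can read the intersection numbers at that vertex.\footnote{Matrices of this kind, and their use in counting state circles, go back to Cohn--Lempel \cite{cl72}.}
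\begin{itemize}
\item For $a\neq c$, the $(a,c)$ entry of $M_S$ is $1$ exactly when $a$ and $c$ {\it interlace}, that is, occur in the cyclic order $a,c,a,c$ in the Gauss code of $D_S$.
\item The $(c,c)$ entry is $1$ exactly when the smoothing of $x$ at $c$ is not of Seifert type in $D_S$.
\end{itemize}

We view a symmetric matrix $M$ over $\mathbb Z/2$ as a graph, in which distinct indices $a,c$ are adjacent when $M_{ac}=1$. A vertex $c$ is {\it odd} if $M_{cc}=1$, and {\it even} otherwise. Call $M$ {\it unobstructed} if each component with more than one vertex contains an odd vertex. To {\it press} an odd vertex $c$ is to form the matrix
\[M'_{ab}=M_{ab}+M_{ac}M_{cb}\qquad(a,b\neq c).\]
This is a Schur complement, so $\operatorname{rank}M'=\operatorname{rank}M-1$.

The following lemma is due to Hannenhalli--Pevzner \cite{hp99}; see \cite{cd16} for the matrix form. The proof is Bergeron's \cite{ber05}.

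\begin{lemma}\label{L:HP}
If $M\neq0$ is unobstructed, then it has an odd vertex whose pressing yields an unobstructed matrix.
\end{lemma}

\begin{proof}
For an odd vertex $a$, let $N(a)=\{b:M_{ab}=1\}$. Define the {\it score} of $a$ to be the number of even vertices in $N(a)$ minus the number of odd ones. Press an odd vertex $c$ of greatest score. This changes the parity of exactly the vertices in $N(c)$.

Suppose that $M'$ has a component $U$ with more than one vertex and no odd vertex. If $U$ missed $N(c)$, it would already be such a component of $M$. So there is some $a\in U\cap N(c)$, and $a$ is odd in $M$. The neighbors of $a$ in $M'$ form the set $N(a)\triangle N(c)$. This set is nonempty and its members are even in $M'$. Hence, in $M$, the members of $N(a)\setminus N(c)$ are even and those of $N(c)\setminus N(a)$ are odd. So $a$ has a greater score than $c$, a contradiction.
\end{proof}

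\begin{lemma}\label{L:seq}
If $M_S$ is unobstructed for some $S$, then $u^-(D)\leq\beta_1(F_x)$.
\end{lemma}

\begin{proof}
Begin with the $\ell-1$ splices in $S$. If $c$ is odd, then splicing $c$ as $x$ prescribes is not of Seifert type. It changes the Gauss code from $c\,w_1\,c\,w_2$ to $\overline{w_1}\,w_2$, where the bar denotes reversal. This toggles the interlacement of two crossings exactly when both interlace $c$. It toggles the parity of a crossing exactly when that crossing interlaces $c$. In other words, the splice presses $c$.

By Lemma \ref{L:HP}, after $\operatorname{rank}M_S$ such splices we reach a knot diagram in which no two crossings interlace. If any crossings remain, then one occurs twice in a row in the Gauss code, and an $RI^-$ splice removes it. Repeating this step removes them all. The total cost is at most $\ell-1+\operatorname{rank}M_S$, and \eqref{E:rank} finishes the proof.
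\end{proof}

\subsection{Choosing the tree}

\begin{lemma}\label{L:tree}
If $D$ is prime and $F_x$ is 1-sided or planar, then $M_S$ is unobstructed for some spanning tree $S$ of $Q$.
\end{lemma}

\begin{proof}
If $F_x$ is planar, then every $M_S$ is zero. So assume that $F_x$ is 1-sided. Given $S$, let $N_S$ be the graph on $E$ that has the edges of $M_S$, together with an edge from $f\in S$ to $c\notin S$ whenever $f\in z_c$.

We claim that $N_S$ is connected. Travel once around $D_S$, recording all crossings of $D$, including the sites of those in $S$. This gives a cyclic word $W$ in which each letter occurs twice, and which describes an Euler circuit of $D$. The two occurrences of $f\in S$ cut $W$ into two subwords, one for each subtree of $S\setminus\{f\}$. So a letter $c\neq f$ interlaces $f$ exactly when the edge $c$ of $Q$ joins these subtrees, that is, when $c\notin S$ and $f\in z_c$. Thus $N_S$ is the interlacement graph of $W$.

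Suppose that $U\neq E$ is a component of $N_S$. The letters of $U$ cut $W$ into gaps. Any other letter has both occurrences in one gap, since otherwise it would interlace a letter of $U$ or separate $U$ into two mutually non-interlacing parts. The crossings in a nonempty gap are therefore joined to the remaining crossings by just two edges of $D$. This contradicts primeness and proves the claim.

Now partition $E\setminus S$ into three sets. Let $X_S$ be the union of the components of $M_S$ that contain an odd vertex, let $Z_S$ be the set of isolated even vertices, and let $Y_S$ be the rest. The $z_c$ span the homology of a nonorientable surface, and $z\mapsto z\cdot z$ is linear, so $X_S\neq\varnothing$. Choose $S$ to maximize $|X_S|$. Assume for contradiction that $Y_S\neq\varnothing$ for every such choice, and choose $S$ further to minimize the distance from $X_S$ to $Y_S$ in $N_S$. A shortest path has the form
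\[c_0,\ f_1,\ c_1,\ \ldots,\ f_q,\ c_q,\]
where $q\geq1$, $c_0\in X_S$, $c_q\in Y_S$, each $f_i\in S$, and $c_i\in Z_S$ for $0<i<q$.

Let $S'$ be the tree obtained from $S$ by replacing $f_1$ with $c_1$. Its cycles are $z'_{f_1}=z_{c_1}$ and, for $c\notin S\cup\{c_1\}$,
\[z'_c=\begin{cases}z_c+z_{c_1}&\text{if }f_1\in z_c,\\ z_c&\text{otherwise.}\end{cases}\]
The cycle $z_{c_1}$ is orthogonal to itself and to $z_c$ for all $c\in X_S$. So the submatrix on $X_S$ is unchanged, and $X_S\subset X_{S'}$.

If $q=1$, let $b\in Y_S$ be a neighbor of $c_1$ in $M_S$. Then $z'_{c_0}\cdot z'_b=z_{c_1}\cdot z_b=1$. Hence $b\in X_{S'}$, contrary to the maximality of $|X_S|$.

If $q\geq2$, then $z_{c_1}$ is orthogonal to every cycle. So $M_{S'}$ is $M_S$ with $c_1$ renamed $f_1$, and the sets $X$ and $Y$ are unchanged. Because the path is shortest, $f_2\notin z_{c_0}$, and $f_1\notin z_{c_i}$ for $i\geq2$. Therefore $f_2\in z'_{c_0}$, and $z'_{c_i}=z_{c_i}$ for $i\geq2$. Now $c_0,f_2,c_2,\ldots,c_q$ is a shorter path in $N_{S'}$, a contradiction.
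\end{proof}

\begin{prop}\label{P:diagram}
If $D$ has prime summands $D_i$, then $u^-(D)=\sum_i\lambda(D_i)$. In particular, $u^-(D)=\lambda(D)$ when $D$ is prime.
\end{prop}

\begin{proof}
A splice-unknotting sequence for $D$ restricts to one for each $D_i$. Indeed, a splice changes the number of components by the same amount in $D$ as in its summand, and an $RI^-$ splice restricts to an $RI^-$ splice. With Proposition \ref{P:lower}, this gives $u^-(D)\geq\sum_i\lambda(D_i)$.

Conversely, choose states $x_i$ realizing $\lambda(D_i)$, and trees $S_i$ as in Lemma \ref{L:tree}. These combine to give a state $x$ of $D$ and a spanning tree $S$ of its graph $Q$. Crossings from different summands do not interlace in $D_S$. So $M_S$ is the block sum of the $M_{S_i}$, and it is unobstructed. Lemma \ref{L:seq} gives $u^-(D)\leq\beta_1(F_x)=\sum_i\lambda(D_i)$.
\end{proof}

\subsection{Making the diagram prime}

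\begin{prop}\label{P:prime}
For every link $L$, the minimum of $\lambda(D)$ over connected diagrams of $L$ is attained by a prime diagram.
\end{prop}

\begin{proof}
Among the diagrams that attain the minimum, choose $D$ with the fewest blocks. Let $x$ be a state realizing $\lambda(D)$.

Suppose that $D$ has a nugatory crossing $c$. Untwisting $c$ gives a diagram $D'$ of $L$ with fewer blocks. The edge $c$ of $G_x$ is a bridge or a loop, and contracting the bridge or deleting the loop gives the graph of a state $x'$ of $D'$. In the first case, $F_{x'}$ is homeomorphic to $F_x$. In the second, $\beta_1(F_{x'})=\lambda(D)-1$. Using Observation \ref{O:basic}(3) if necessary, we get $\lambda(D')\leq\lambda(D)$ in both cases, a contradiction. So $D$ is reduced.

Suppose that $D$ is not prime. Take a circle $\gamma$ that meets $D$ in two points and has crossings on both sides. Let $e$ be an edge of $D$ that meets $\gamma$. Its endpoints $c_1,c_2$ lie on opposite sides of $\gamma$, hence in different blocks. At each $c_i$, the state circle containing $e$ turns so as to follow the boundary of one of the two faces adjacent to $e$.

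We may assume that it follows the same face $R$ at both crossings. If it does not, rotate one side of $\gamma$ by $\pi$ about the axis through $\gamma\cap D$. This reflects the projection and the state on that side. It preserves the link, the state graph and the number of blocks, and it keeps the diagram reduced. We may also assume that $R$ is black.

Let $e_1$ and $e_2$ be the edges of $\partial R$ just before and after $e$. They lie on the same state circle as $e$. Perform a Reidemeister II move that pushes $e_1$ across $e_2$, along an arc in $R$ running parallel to $e$. This gives a diagram $D'$ with two new crossings $p,p'$. Extend $x$ to the state $x'$ in which the new bigon is a state circle. Then $G_{x'}$ arises from $G_x$ by splitting a vertex in two and joining the halves by a path of length two. This preserves both $\beta_1$ and bipartiteness, so $F_{x'}$ is homeomorphic to $F_x$. Hence $\lambda(D')\leq\lambda(D)$.

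In the Tait graph, the vertex $R$ is also split in two, with the halves joined by the path $pp'$. One half is incident only to $c_1$, $c_2$ and $p$. Every cycle of $G$ remains a cycle, after adding $pp'$ if needed. Since $D$ is reduced, each $c_i$ lies on a cycle of $G$. This cycle avoids $c_{3-i}$, so it acquires the path $pp'$. Thus $c_1,c_2,p,p'$ lie in one block, and $D'$ has fewer blocks than $D$, a contradiction.
\end{proof}

\section{Highly twisted diagrams}\label{S:Twisted}

Assume throughout \S\ref{S:Twisted} that $D$ is highly twisted, with $t$ twist regions, and that the twist region $v$ has $k_v\geq10$ crossings. Let $y$ be the state in which every bigon inside a twist region is a state circle, and let $s$ be the number of other circles of $y$. The surface $F_y$ consists of $s$ disks and $t$ long twisted bands, so $\chi(F_y)=s-t$.

\begin{theorem}\label{T:twisted}
We have $\beta_1(L)=t+1-s$, and every spanning surface with this Betti number is homeomorphic to $F_y$.
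\end{theorem}

The proof uses crossing disks, as in \cite{lac04,fp07,kl16}, and curves on the two sides of the projection sphere, as in Menasco's work \cite{men84}. In this section we allow spanning surfaces to be disconnected, but not to have closed components. Call such a surface {\it optimal} if its Euler characteristic is as large as possible. It suffices to show that every optimal surface is homeomorphic to $F_y$.

\subsection{Positioning a surface}

Let $\Delta\subset\mathbb C$ be the unit disk, and call $\pm\frac12$ its {\it punctures}. Enclose each twist region $v$ in a {\it box} $B_v=\Delta\times[0,k_v]$, with $S^2\cap B_v=[-1,1]\times[0,k_v]$. Arrange that $L\cap B_v$ is swept out from the punctures by the screw motion
\[z\mapsto(e^{\pm i\pi h}z,\,h),\qquad 0\leq h\leq k_v,\]
and that $L$ lies in $S^2$ outside the boxes. Write $\Delta_v=\Delta\times\{0\}$ and $C_v=\partial\Delta_v$.

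The {\it sides} of $B_v$ are the two segments $\{\pm1\}\times[0,k_v]$. Its {\it end segments} are the two segments $[-\frac12,\frac12]\times\{0,k_v\}$. A {\it region} is a component of $S^2\setminus(L\cup\bigcup_vB_v)$. The regions are disks, and they inherit the checkerboard coloring. The two sides of a box abut regions of one color, and its end segments abut regions of the other color.

Consider a surface $F$ in general position with respect to $S^2$. Along $L$, outside the boxes, $F$ lies alternately above and below $S^2$, changing at finitely many {\it switch points}. Call an arc in which $F$ meets a region a {\it face arc}. Exactly one face arc ends at each switch point, and all other endpoints of face arcs lie on boxes.

\begin{lemma}\label{L:position}
Every optimal surface is homeomorphic to an optimal surface $F$ in general position with the following properties.
\begin{enumerate}
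\item Each $F\cap B_v$ is swept out by the screw motion from a system of arcs $a_v\subset\Delta$ with $2m_v$ endpoints on $\partial\Delta$. If $m_v=0$, then $a_v$ is one arc joining the punctures, bowed slightly off the real axis. If $m_v\geq1$, then $a_v=-a_v$ consists of a vertical segment running up from $-\frac12$, a vertical segment running down from $\frac12$, and $m_v-1$ vertical chords between them.
\item $F$ meets no region in a closed curve.
\item No face arc has both endpoints on the same side of a box.
\end{enumerate}
\end{lemma}

\begin{proof}
Surgery on an optimal surface along a disk raises $\chi$ by two. By optimality, it must split off a sphere, and discarding the sphere leaves a surface homeomorphic to the original one.

Among the surfaces of the given homeomorphism type that span $L$ and are transverse to all $\Delta_v$ and $C_v$, choose $F$ to minimize first $\sum_v|F\cap C_v|$, and then the total number of components of the $F\cap\Delta_v$.

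No circle of $F\cap\Delta_v$ bounds a puncture-free disk in $\Delta_v$, since we could surger along an innermost one. No arc with both ends on $C_v$ cuts off a puncture-free disk, since we could push an outermost one across $C_v$. No circle surrounds exactly one puncture, because the arc leaving that puncture would have nowhere to end. No circle surrounds both punctures, since we could push an outermost one across $C_v$ and off $\Delta_v$.

Hence $F\cap\Delta_v$ is either one arc joining the punctures, or two arcs joining the punctures to $C_v$ together with some arcs that separate the punctures. An orientation-preserving homeomorphism of $\Delta$ that fixes both punctures is isotopic to the identity relative to the punctures, if the boundary is allowed to rotate. So we may isotope $F\cap\Delta_v$ to the form $a_v$. Stretching a thin collar of $\Delta_v$ along the screw motion until it fills $B_v$ gives (1).

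Put $F$ in general position outside the boxes, and remove closed curves in the regions by surgery along innermost disks. By minimality, the discarded spheres miss every $\Delta_v$, and hence every box. This gives (2).

If (3) fails, then an outermost such face arc cuts off a disk from its region, and this disk meets a side of $B_v$ in a segment. The annulus $\partial\Delta\times[0,k_v]$ meets $F$ in $2m_v$ parallel helices, and the segment crosses the strip between two adjacent helices. Extend the disk along this strip to $C_v$. We obtain a disk, with interior disjoint from $F$, that is bounded by an arc of $F$ and an arc of $C_v$. An isotopy across it lowers $|F\cap C_v|$, a contradiction.
\end{proof}

\subsection{Curves and connectors}

Fix $F$ as in Lemma \ref{L:position}, and let $P=\{v:m_v\geq1\}$. Let $Y$ be the closed complement of the boxes. The sphere $S^2$ cuts $Y$ into two balls $H_\pm$, and it cuts $F\cap Y$ into surfaces $F_\pm\subset H_\pm$. Call the components of $\partial F_+$ and $\partial F_-$ {\it upper} and {\it lower curves}. Each face arc lies on one curve of each kind.

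Each $F\cap B_v$ consists of $m_v+1$ disks, and $F\cap\partial B_v$ consists of two arcs and possibly some circles. Therefore
\begin{equation}\label{E:chi}
\chi(F)=\chi(F\cap Y)+\sum_{v\in P}m_v-t.
\end{equation}
Every component of $F_\pm$ has nonempty boundary, so
\begin{equation}\label{E:kappa}
\chi(F\cap Y)\leq\#\{\text{curves}\}-\#\{\text{face arcs}\}=\sum_\gamma\kappa(\gamma),
\end{equation}
where $\kappa(\gamma)=1-\frac12\#\{\text{face arcs in }\gamma\}$.

From now on, only the system of curves matters. For $v\notin P$, flatten the two arcs of $F\cap\partial B_v$ onto the end segments. Let $\Lambda\subset S^2$ be the union of these end segments with $L\cap Y$. Adding the end segments of the remaining boxes to $\Lambda$ would give the $s$ circles of $y$. So the number $s_0$ of closed components of $\Lambda$ satisfies
\begin{equation}\label{E:s0}
s_0\leq s,\quad\text{with strict inequality if }P\neq\varnothing.
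\end{equation}

A curve without face arcs is a closed component of $\Lambda$. Every other curve consists alternately of face arcs and {\it connectors}, which are of four types.
\begin{itemize}
\item A {\it flat connector} is a segment of $\Lambda$ between consecutive switch points.
\item A {\it wall} is a piece of a helix, running from one side of a box to the other.
\item A {\it corner} is an arc on the boundary of a box, running from a side to an interior point of an end segment.
\item A {\it puncture connector} contains one of the four punctures of a box in $P$. From each such puncture, it follows the boundary of the box to a side, where it ends.
\end{itemize}
A wall joins regions of the same color, and a corner joins regions of different colors. There are at most $4|P|$ puncture connectors.

Each of the $2m_v$ helices on $B_v$ meets the sides $k_v$ times, so it contains $k_v-1$ walls. The symmetry $z\mapsto-z$ groups the walls of $B_v$ into $m_v(k_v-1)$ {\it antipodal pairs}. In each pair, one wall is upper and one is lower. One runs from $(1,h)$ to $(-1,h+1)$, and the other from $(-1,h)$ to $(1,h+1)$, for some $h$.

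We make one combinatorial simplification. Suppose that a curve consists of one face arc and one flat connector. Delete this curve, this face arc and its two switch points. In the other curve that contained the face arc, use the flat connector in its place. The result is a system of the same kind, with one less curve and one less face arc. So $\sum\kappa(\gamma)$ is unchanged, and Lemma \ref{L:position}(3) still holds. We may therefore assume that no such curve occurs.

Define the {\it weight} of a curve, or of a subarc of a curve, to be its number of walls plus three times its number of other connectors. A {\it return path} at $v$ is a subarc of a curve that begins and ends with a face arc and has both endpoints on sides of $B_v$.

\begin{lemma}\label{L:return}
Every return path has weight at least two.
\end{lemma}

\begin{proof}
A return path of weight zero is a single face arc. This is excluded by (T1) and Lemma \ref{L:position}(3). A return path at $v$ of weight one consists of two face arcs and a wall on some box $B_u$, and $u\neq v$ by the previous case. The two side faces of $u$ are distinct, and both are side faces of $v$. This contradicts (T2).
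\end{proof}

Call a curve {\it thin} if its only connectors are one wall and one flat connector.

\begin{lemma}\label{L:antipode}
If a wall $\omega$ lies on a thin curve $\gamma$, then the antipodal wall $\omega'$ lies on a curve $\gamma'$ of weight at least six.
\end{lemma}

\begin{proof}
Let $\omega\subset\partial B_v$. Suppose first that $\omega'$ is the only arc of $\gamma'$ on $\partial B_v$. Then $\gamma'$ contains neither face arc of $\gamma$, since these end at the endpoints of $\omega$. Also, $\gamma'$ misses the flat connector of $\gamma$, because one of the two curves is upper and the other is lower. Flatten the parts of $\gamma'$ on other boxes into $S^2$. Then $\gamma\setminus\omega$ and $\gamma'\setminus\omega'$ are disjoint arcs in the disk $S^2\setminus B_v$. But their endpoints alternate around the boundary of this disk, which is impossible.

So $\gamma'$ has a second connector $\eta$ with an endpoint on a side of $B_v$. If $\eta$ is a wall, then $\gamma'$ consists of $\omega'$, $\eta$ and two return paths. By Lemma \ref{L:return}, its weight is at least $1+1+2+2$. Otherwise, $\gamma'$ contains $\omega'$, $\eta$ and a return path between them, so its weight is at least $1+3+2$.
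\end{proof}

\subsection{The count}

Give each wall a {\it charge}: $0$ if its curve is thin, $\frac13$ if its curve has weight at least six, and $\frac16$ otherwise. By Lemma \ref{L:antipode}, each antipodal pair has total charge at least $\frac13$.

\begin{lemma}\label{L:charge}
If a curve $\gamma$ contains a face arc and has $p$ puncture connectors, then $\kappa(\gamma)$ is at most $p/2$ minus the total charge of the walls of $\gamma$.
\end{lemma}

\begin{proof}
Let $\gamma$ have $w$ walls and $j$ other connectors, so that $\kappa(\gamma)=1-(w+j)/2$. If $\gamma$ is thin, then $\kappa(\gamma)=0$. If $w+3j\geq6$, then $\kappa(\gamma)\leq-w/3$. In all other cases, we must show that $\kappa(\gamma)\leq p/2-w/6$.

If $p\geq1$, then $\kappa(\gamma)\leq\frac12-\frac w2$, which suffices. If $w+j\geq3$, then $\kappa(\gamma)\leq-(w+j)/6$, which also suffices. So let $p=0$ and $w+j\leq2$.

The complement of a wall in $\gamma$ is a return path, so Lemma \ref{L:return} excludes $(w,j)=(1,0)$ and $(2,0)$. The coloring shows that the number of corners in $\gamma$ is even, so if $j=1$ then $\gamma$ has a flat connector. The case $(0,1)$ has therefore been eliminated, and in the case $(1,1)$ the curve is thin. This leaves $(0,2)$, where $\kappa(\gamma)=0$.
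\end{proof}

\begin{proof}[Proof of Theorem \ref{T:twisted}]
At most $s_0$ curves have no face arcs. Summing Lemma \ref{L:charge} over the other curves gives
\[\sum_\gamma\kappa(\gamma)\leq s_0+2|P|-\frac13\sum_{v\in P}m_v(k_v-1).\]
By \eqref{E:chi}, \eqref{E:kappa} and the assumption $k_v\geq10$,
\[\chi(F)+t\leq s_0+\sum_{v\in P}\Big(m_v+2-\frac{m_v(k_v-1)}3\Big)\leq s_0+\sum_{v\in P}(2-2m_v)\leq s_0.\]
Since $F$ is optimal, $\chi(F)\geq\chi(F_y)=s-t$. By \eqref{E:s0}, it follows that $P=\varnothing$ and $\chi(F)=s-t$.

Now $F\cap Y$ has $s$ boundary circles and no closed components, and it has Euler characteristic $s$ by \eqref{E:chi}. So it consists of $s$ disks. The surface $F$ is obtained from these disks by attaching one band in each box, in the same pattern as for $F_y$. Hence $F$ is homeomorphic to $F_y$.
\end{proof}

If $F_y$ is 1-sided, then it realizes $cc(L)$. If not, then Theorem \ref{T:twisted} gives $cc(L)>\beta_1(F_y)$, and Observation \ref{O:basic}(3) provides a state surface realizing $cc(L)$. Thus:

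\begin{cor}\label{C:twisted}
The conclusion of Theorem \ref{T:AK} holds for highly twisted diagrams.
\end{cor}

\section{Main theorems}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{T:all}]
Proposition \ref{P:lower} gives $u^-(L)\geq\min_D\lambda(D)$. By Proposition \ref{P:prime}, this minimum is attained by a prime diagram, for which $u^-(D)=\lambda(D)$ by Proposition \ref{P:diagram}. This proves the first assertion.

For the second, we bound volume in terms of $u^-$; compare \cite{it20b}. Let $K$ be a hyperbolic knot, and put $m=u^-(K)$. Choose a prime diagram $D$ of $K$ and a state $x$ with $\beta_1(F_x)=m$. Since $D$ is prime with more than one crossing, it is reduced. So $G_x$ has no vertex of degree one. Also, each state circle of degree two bounds a bigon face, because if its two crossings lay on opposite sides of it, then they would be nugatory.

The graph $G_x$ is either a cycle or a subdivision of a graph with at most $3m-3$ edges. Hence the twist number $t(D)$, the number of maximal chains of bigons (counting isolated crossings), is at most $3m$. Lackenby and Agol--Thurston \cite{lac04} proved that every diagram of a hyperbolic knot satisfies
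\[\operatorname{vol}(S^3\setminus K)\leq10v_3(t(D)-1),\]
where $v_3$ is the volume of a regular ideal tetrahedron. Therefore $\operatorname{vol}(S^3\setminus K)\leq30v_3\,u^-(K)$. Brittenham \cite{bri01} constructed genus one hyperbolic knots of arbitrarily large volume. These knots have $cc(K)\leq2g(K)+1=3$, while $u^-(K)$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:AK} or Corollary \ref{C:twisted}, state surfaces from $D$ realize both $\beta_1(L)$ and $cc(L)$. So part (1) follows from Propositions \ref{P:mu} and \ref{P:eps}.

The same fact shows that $\lambda(D)$ is the least Betti number of any 1-sided or planar spanning surface for $L$. Theorem \ref{T:all} then gives $u^-(L)=\lambda(D)$. If $L$ does not have genus zero, this number is $cc(L)$. If $L$ has genus zero, this number is $\ell-1$. In that case $cc(L)=\ell$, since adding a crosscap to a planar surface gives $cc(L)\leq\ell$, and every 1-sided surface with $\ell$ boundary components has $\beta_1\geq\ell$. This proves (2).

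Finally, if $D$ is prime, then $u^-(D)=\lambda(D)$ by Proposition \ref{P:diagram}. This proves (3).
\end{proof}

Corollary \ref{C:knots} follows. A knot diagram has no Hopf pairs, and if $\varepsilon(D)=1$, then a 2-sided surface realizes $\beta_1(K)$, so that $\mu(D)=2g(K)$.

For example, the alternating diagram of $7_4$ has $\mu=2$ and $\varepsilon=1$, and that of $3_1$ has $\mu=1$ and $\varepsilon=0$. Their alternating connect sum $D$ has $\mu=3$ and $\varepsilon=0$. So $u^-(7_4\#3_1)=cc(7_4\#3_1)=3$, whereas $u^-(D)=3+1=4$ by Proposition \ref{P:diagram}. In particular, $u^-$ is additive on diagrams but not on knots.

We have not determined how far the bound of ten crossings per twist region can be lowered. It cannot be lowered to two. The pretzel diagram $P(2,2,2,-1,-1)$ has four twist regions with two crossings each, satisfies (T1) and (T2), and has $\mu=4$. But it represents the pretzel link $P(-2,-2,2)$, which spans a surface with $\beta_1=2$.

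\begin{question}
What is the least integer that can replace ten in Theorem \ref{T:main}?
\end{question}

\section{Computation}\label{S:Compute}

\begin{theorem}\label{T:compute}
Given an $n$-crossing diagram $D$ as in Theorem \ref{T:main}, presented as a plane graph, one can compute $\beta_1(L)$, $cc(L)$, $u^-(L)$, and a state whose surface realizes $cc(L)$, deterministically in time $n^{1+o(1)}$.
\end{theorem}

\begin{proof}
Arkhipov--Kolmogorov \cite[Theorem 1.3]{arko}, using the maximum flow algorithm of \cite{flow}, find two disjoint forests of greatest total size in an $n$-edge graph in deterministic time $n^{1+o(1)}$. Let $\Phi_1,\Phi_2$ be such forests in $G$. By \eqref{E:union}, a set $A$ is a minimizer there exactly when
\begin{enumerate}
\item $E\setminus A\subset\Phi_1\cup\Phi_2$, and
\item for $i=1,2$, the endpoints of each edge of $A$ are joined by a path in $\Phi_i\cap A$.
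\end{enumerate}

Start with $A=E\setminus(\Phi_1\cup\Phi_2)$. For each edge of $A$ in turn, including those added along the way, add to $A$ the paths that join its endpoints in $\Phi_1$ and in $\Phi_2$. By induction, $A$ stays inside every minimizer, so these paths exist. The final set satisfies (1) and (2). Thus $x_A$ is a minimal state, by Proposition \ref{P:mu}. To implement this step, root the forests and contract each forest edge once it has been traversed, using a union-find structure. This takes time $O(n\log n)$.

Counting the circles of $x_A$ gives $\mu(D)$. Condition (3) of Proposition \ref{P:eps} gives $\varepsilon(D)$; checking it requires only a bipartiteness test and sorting the edges by their endpoints. Theorem \ref{T:main} now yields the three invariants.

It remains to find the state. If $x_A$ is 1-sided, it realizes $cc(L)$. If it is 2-sided and has two parallel edges that are not a Hopf pair, switch both of them. By the proof of Proposition \ref{P:eps}, the result is minimal and 1-sided. Otherwise $\varepsilon(D)=1$, and we switch any one smoothing.
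\end{proof}

The algorithm also produces a lower bound that can be checked by hand. Extend $\Phi_1$ to a spanning tree $T$ of $G$. Then $\Phi_2\setminus T$ has $\mu(D)$ elements and is a forest in both Tait graphs. By Theorem \ref{T:main}, this set of crossings certifies that no spanning surface for $L$ has a smaller Betti number than $F_{x_A}$.

\end{document}
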